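\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,bm}
\usepackage[margin=2.5cm, centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\frakF}{\mathfrak{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lin}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the regularized characteristic function of a positive Jacobi matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J$ be a positive Jacobi matrix whose Friedrichs extension has its inverse in a Schatten class.
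\v{S}\v{t}ov\'{\i}\v{c}ek and \'{S}widerski proved that the regularized determinants of the truncations of $J$
converge locally uniformly to the regularized characteristic function.
We give a short proof which needs neither the convergence of the zeros of orthogonal polynomials
nor a distinction between determinate and indeterminate moment problems.
It rests on one observation: the traces of the inverse powers of the truncations are partial sums of a series with positive terms.
The same observation yields a converse of the theorem and a criterion for the Schatten classes,
which contains the trace class criterion of these authors.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:1}

Let $a_n > 0$ and $b_n \in \mathbb{R}$ for $n \in \NN_0$, and consider the Jacobi matrix
\[
	\calJ =
	\begin{pmatrix}
	b_0 & a_0 &        &        \\
	a_0 & b_1 & a_1    &        \\
	    & a_1 & b_2    & \ddots \\
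	    &     & \ddots & \ddots
	\end{pmatrix}.
\]
We write $(\bm{e}_n : n \in \NN_0)$ for the canonical basis of $\ell^2(\NN_0)$ and put $V_n = \lin\{\bm{e}_0, \ldots, \bm{e}_{n-1}\}$.
On finitely supported sequences $\calJ$ defines a symmetric operator, whose closure is called $J$.
The upper left $n \times n$ corner of $\calJ$ is denoted by $\calJ_n$ and regarded as an operator on $V_n$.
Thus $\langle x, \calJ_n y \rangle = \langle x, J y \rangle$ for $x, y \in V_n$.
The orthonormal polynomials of $\calJ$ are determined by $P_{-1} = 0$, $P_0 = 1$ and
\begin{equation} \label{eq:rec}
	a_{n-1} P_{n-1}(z) + b_n P_n(z) + a_n P_{n+1}(z) = z P_n(z), \quad n \geq 0,
\end{equation}
where $a_{-1} = 0$. Up to a constant factor, $P_n$ is the characteristic polynomial of $\calJ_n$.

We call $J$ \emph{positive} if $\langle x, Jx \rangle \geq 0$ for all finitely supported $x$.
Its \emph{Friedrichs extension} $J_F$ is then the non-negative self-adjoint extension for which
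the finitely supported sequences form a core of $J_F^{1/2}$ (see \cite[Chapter VI, \S 2]{Kato}).
Nothing about $J_F$ beyond this definition enters our proofs.

For self-adjoint positive $J$ with a trace class inverse, \v{S}\v{t}ov\'{\i}\v{c}ek \cite{Stovicek} showed that
$P_n(z)/P_n(0)$ tends to $\det(I - zJ^{-1})$; the convergence of these ratios had been studied by Chihara \cite{Chihara1972}.
\v{S}\v{t}ov\'{\i}\v{c}ek and \'{S}widerski \cite[Theorem 4.7]{SS} extended this to all positive $J$
with $J_F^{-1}$ in a Schatten class $\calS_k$, using regularized determinants.
They first show that the $j$th zero of $P_n$ lies above the $j$th eigenvalue of $J_F$ and converges to it.
This step draws on the theory of zeros in \cite[Chapters I and II]{Chihara1978} and, when $J$ is not self-adjoint, on \cite{Chihara1968}.
Then they pass to the limit in the canonical product by Tannery's theorem.
One could also appeal to the Rayleigh--Ritz method, or to the continuity of regularized determinants in the norm of $\calS_k$
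\cite[Chapter 9]{SimonTrace}. Each of these routes requires an approximation theorem, either for the eigenvalues or for the operator.

The purpose of this note is to show that no such theorem is needed.
In suitable orthonormal bases the inverses $\calJ_n^{-1}$ are exactly the corners of the matrix of $J_F^{-1}$,
and this matrix has positive entries.
Hence $\tr \calJ_n^{-m}$ is a partial sum of a positive series for $\tr J_F^{-m}$, and Vitali's theorem does the rest.

The ingredients are classical.
The vectors we use are the coefficient sequences of the kernel polynomials at the origin \cite[Section I.7]{Chihara1978},
and their Gram matrix is a single-pair matrix in the sense of Gantmacher and Krein \cite{GK}.
The expansion of a determinant in traces is Plemelj's formula (see \cite{SimonTrace}),
and the propagation of convergence from an interval to the plane goes back to Stieltjes \cite{Stieltjes}.
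That the truncations $\calJ_n$ select the Friedrichs extension is explained in \cite{Simon1998}.
Traces of inverse powers of truncations are also central in the recent work of Fucci, Piorkowski and Stanfill \cite{FPS}
on Sturm--Liouville operators, where their convergence is deduced from that of the eigenvalues.

In Section~\ref{sec:traces} we compute the traces, and in Section~\ref{sec:char} we prove the theorem of
\v{S}\v{t}ov\'{\i}\v{c}ek and \'{S}widerski in its full generality.
Section~\ref{sec:cons} is not needed for that proof.
There we obtain a converse together with a criterion for $J_F^{-1} \in \calS_k$, and we recover \cite[Theorem 2.1]{SS} as the case $k = 1$.

\section{Positive Jacobi matrices with inverses in a Schatten class} \label{sec:2}

\subsection{Traces of the inverse powers} \label{sec:traces}

Let $J$ be positive and put $\bm{v}_n = \sum_{j=0}^n P_j(0) \bm{e}_j$. By \eqref{eq:rec} with $z = 0$,
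\begin{equation} \label{eq:Jv}
	J \bm{v}_n = -a_n P_{n+1}(0) \bm{e}_n + a_n P_n(0) \bm{e}_{n+1}.
\end{equation}
Hence $\langle \bm{v}_i, J \bm{v}_n \rangle = 0$ for $i < n$, and by symmetry for all $i \neq n$, while
\[
	d_n := \langle \bm{v}_n, J \bm{v}_n \rangle = -a_n P_n(0) P_{n+1}(0).
\]
Two consecutive values $P_n(0)$, $P_{n+1}(0)$ cannot both vanish, by \eqref{eq:rec} and $P_0 = 1$.
So $J \bm{v}_n \neq 0$, and therefore $d_n = \| J_F^{1/2} \bm{v}_n \|^2 > 0$.
The vectors $\bm{u}_n = \bm{v}_n / \sqrt{d_n}$ then satisfy
\begin{equation} \label{eq:orth}
	\langle \bm{u}_i, J \bm{u}_j \rangle = \delta_{ij}.
\end{equation}
In particular, $\bm{u}_0, \ldots, \bm{u}_{n-1}$ is a basis of $V_n$ and $\calJ_n$ is positive-definite.
The Gram matrix of these vectors has positive entries:
\begin{equation} \label{eq:G}
	G_{i,j} := \langle \bm{u}_i, \bm{u}_j \rangle = \frac{1}{\sqrt{d_i d_j}} \sum_{l=0}^{\min(i,j)} P_l(0)^2 > 0.
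\end{equation}

Below, the trace of a bounded non-negative operator is allowed to be infinite.

\begin{lemma} \label{lem:traces}
Suppose that $J$ is positive. For all $m, n \geq 1$,
\begin{equation} \label{eq:trace}
	\tr \calJ_n^{-m} = \sum_{0 \leq j_1, \ldots, j_m < n} G_{j_1,j_2} G_{j_2,j_3} \cdots G_{j_m,j_1}.
\end{equation}
If $J_F$ has a bounded inverse, then $\tr J_F^{-m}$ is the same sum taken over all $j_1, \ldots, j_m \geq 0$. Consequently,
\begin{equation} \label{eq:mono}
	\tr \calJ_n^{-m} \nearrow \tr J_F^{-m} \quad \text{as } n \to \infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be either $\calJ_n$, with indices $0 \leq j < n$, or $J_F$, with indices $j \geq 0$.
By \eqref{eq:orth} the vectors $\bm{f}_j = A^{1/2} \bm{u}_j$ are orthonormal.
They form a basis, because the $\bm{u}_j$ span a core of $A^{1/2}$ and $A^{1/2}$ is surjective.
In this basis the matrix of $A^{-1}$ is
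\[
	\langle \bm{f}_i, A^{-1} \bm{f}_j \rangle
	= \langle A^{1/2} \bm{u}_i, A^{-1/2} \bm{u}_j \rangle
	= G_{i,j}.
\]
Matrix multiplication now gives both formulas for $\tr A^{-m}$.
All terms are positive by \eqref{eq:G}, so the order of summation is irrelevant and \eqref{eq:mono} follows.
\end{proof}

\subsection{The regularized characteristic function} \label{sec:char}

Fix an integer $k \geq 1$ and suppose that $J_F^{-1} \in \calS_k$.
An eigenvector of $J_F$ solves the recurrence \eqref{eq:rec}, so the eigenvalues are simple.
We list them as $0 < \zeta_1 < \zeta_2 < \ldots$; thus $\tr J_F^{-k} = \sum_j \zeta_j^{-k} < \infty$.
With the Weierstrass factor
\[
	E_{k-1}(w) = (1-w) \exp \bigg( \sum_{m=1}^{k-1} \frac{w^m}{m} \bigg),
\]
the \emph{regularized characteristic function} of $J_F$ is the entire function
\[
	\frakF_k(z) = \prod_{j=1}^\infty E_{k-1} \bigg( \frac{z}{\zeta_j} \bigg).
\]
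Its counterpart for $\calJ_n$, whose eigenvalues we denote by $x_{1;n} < \ldots < x_{n;n}$, is
\begin{equation} \label{eq:Fn}
	\frakF_{k,n}(z) = \det \big[ E_{k-1} ( z \calJ_n^{-1} ) \big]
	= \prod_{j=1}^n E_{k-1} \bigg( \frac{z}{x_{j;n}} \bigg)
	= \frac{P_n(z)}{P_n(0)} \exp \bigg( \sum_{m=1}^{k-1} \frac{z^m}{m} \tr \calJ_n^{-m} \bigg).
\end{equation}

We shall use two elementary properties of $E_{k-1}$:
\begin{align}
	\label{eq:E1}
	E_{k-1}(w) &= \exp \bigg( -\sum_{m=k}^\infty \frac{w^m}{m} \bigg), \quad |w| < 1, \\
	\label{eq:E2}
	|E_{k-1}(w)| &\leq \exp \big( k |2w|^k \big), \quad w \in \CC.
\end{align}
The first is the Taylor series of $\log(1-w)$, and it implies the second for $|w| \leq \frac12$.
For $|w| > \frac12$ we have $\log |E_{k-1}(w)| \leq |w| + \sum_{m=1}^{k-1} |w|^m$, and each of these $k$ terms is at most $|2w|^k$.

We also recall Vitali's theorem \cite[\S 5.21]{Titchmarsh}: if a locally uniformly bounded sequence of entire functions
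converges at every point of a set with an accumulation point in $\CC$, then it converges locally uniformly on $\CC$.

\begin{theorem}[{\v{S}\v{t}ov\'{\i}\v{c}ek and \'{S}widerski \cite[Theorem 4.7]{SS}}] \label{thm:main}
Let $J$ be positive and let $J_F^{-1} \in \calS_k$ for an integer $k \geq 1$.
Then $\det \big[ E_{k-1} ( z \calJ_n^{-1} ) \big] \to \frakF_k(z)$ as $n \to \infty$, uniformly on compact subsets of $\CC$.
\end{theorem}

\begin{proof}
Let $0 < t < \zeta_1$. Since $J_F \geq \zeta_1$, also $\calJ_n \geq \zeta_1$, so \eqref{eq:E1} applies to every factor of $\frakF_{k,n}(t)$ and $\frakF_k(t)$.
By \eqref{eq:mono} and monotone convergence,
\[
	-\log \frakF_{k,n}(t) = \sum_{m=k}^\infty \frac{t^m}{m} \tr \calJ_n^{-m}
	\ \nearrow\
	\sum_{m=k}^\infty \frac{t^m}{m} \tr J_F^{-m} = -\log \frakF_k(t).
\]
By \eqref{eq:E2} and \eqref{eq:mono}, for all $z \in \CC$,
\[
	|\frakF_{k,n}(z)| \leq \exp \big( k |2z|^k \tr \calJ_n^{-k} \big) \leq \exp \big( k |2z|^k \tr J_F^{-k} \big).
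\]
By Vitali's theorem $\frakF_{k,n}$ converges locally uniformly to an entire function.
This function agrees with $\frakF_k$ on $(0, \zeta_1)$, hence everywhere.
\end{proof}

\begin{remark}
Under the hypotheses of Theorem~\ref{thm:main} the convergence of the zeros is now a consequence.
Indeed, by Hurwitz's theorem, if $R > 0$ is not an eigenvalue of $J_F$, then $\frakF_{k,n}$ and $\frakF_k$
have equally many zeros in $|z| < R$ for large $n$. This means that $x_{j;n} \to \zeta_j$ for every $j$.
\end{remark}

\section{A criterion for the Schatten classes} \label{sec:cons}

In this section we only assume that $J$ is positive. This is enough for $G_{i,j}$ and $\frakF_{k,n}$ to be defined by \eqref{eq:G} and \eqref{eq:Fn}.
The next result shows that the hypothesis of Theorem~\ref{thm:main} is also necessary, and expresses it through the values $P_n(0)$.
For $k = 1$ and compact $J_F^{-1}$, the necessity was deduced from \cite{Chihara1972} in \cite[Remark 4.11]{SS}.

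\begin{theorem} \label{thm:crit}
Let $J$ be positive and let $k \geq 1$ be an integer. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $J_F$ has a bounded inverse and $J_F^{-1} \in \calS_k$;
\item[(ii)] the sequence $(\frakF_{k,n} : n \geq 1)$ converges uniformly on a neighbourhood of $0$;
\item[(iii)] $s_k := \sum_{j_1, \ldots, j_k \geq 0} G_{j_1,j_2} G_{j_2,j_3} \cdots G_{j_k,j_1} < \infty$.
\end{enumerate}
When they hold, $\tr J_F^{-k} = s_k$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} shows that (i) implies (ii).
By \eqref{eq:E1}, the coefficient of $z^k$ in $\frakF_{k,n}(z)$ is $-\frac{1}{k} \tr \calJ_n^{-k}$.
Under (ii) these coefficients converge, and (iii) follows from \eqref{eq:trace}.
Finally, assume (iii). Then $x_{1;n}^{-k} \leq \tr \calJ_n^{-k} \leq s_k$ for all $n$,
so $\| J_F^{1/2} x \|^2 \geq s_k^{-1/k} \| x \|^2$ for all finitely supported $x$.
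These form a core of $J_F^{1/2}$, so $J_F$ has a bounded inverse.
Lemma~\ref{lem:traces} gives $\tr J_F^{-k} = s_k < \infty$, which proves (i).
\end{proof}

\begin{corollary} \label{cor:trace}
Let $J$ be positive. Then $J_F$ has a trace class inverse exactly when
\[
	\sum_{n=0}^\infty P_n(0)^2 \sum_{j=n}^\infty \frac{-1}{a_j P_j(0) P_{j+1}(0)}
\]
is finite. In that case the sum equals $\tr J_F^{-1}$, and $P_n(z)/P_n(0) \to \frakF_1(z)$ locally uniformly on $\CC$.
\end{corollary}

\begin{proof}
Interchange the summations in $s_1 = \sum_{j \geq 0} d_j^{-1} \sum_{n \leq j} P_n(0)^2$,
and apply Theorems~\ref{thm:crit} and~\ref{thm:main} with $k = 1$.
\end{proof}

In \cite[Theorem 2.1]{SS} this criterion is proved under the additional assumption $\sum_n P_n(0)^2 = \infty$.
That assumption makes $J$ injective and, by Hamburger's criterion (see \cite{Simon1998}), self-adjoint.
So $J = J_F$, and their statement is a special case of Corollary~\ref{cor:trace}.

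\begin{example}
Let $0 < c < 1$, $a_n = (n+1)\sqrt{c}$ and $b_n = n + 1 + cn$.
These parameters belong to the Birth--Death process with birth rates $n+1$ and death rates $cn$.
From \eqref{eq:rec} we get $P_n(0) = (-1)^n c^{-n/2}$, so $d_n = (n+1) c^{-n} > 0$.
By \eqref{eq:Jv} the quadratic form of $J$ is diagonal in the basis $(\bm{v}_n)$ of the finitely supported sequences, so $J$ is positive. Moreover,
\[
	G_{i,j} = \frac{1 - c^{\min(i,j)+1}}{1-c} \cdot \frac{c^{|i-j|/2}}{\sqrt{(i+1)(j+1)}}.
\]
Thus $s_1 = \sum_j G_{j,j} = \infty$, whereas $s_2 = \sum_{i,j} G_{i,j}^2 < \infty$.
Hence $J_F^{-1} \in \calS_2 \setminus \calS_1$, and by \eqref{eq:Fn}, \eqref{eq:trace} and Theorem~\ref{thm:main},
\[
	\lim_{n \to \infty} \frac{P_n(z)}{P_n(0)} \exp \bigg( \frac{z}{1-c} \sum_{j=1}^n \frac{1-c^j}{j} \bigg) = \frakF_2(z)
\]
locally uniformly on $\CC$.
\end{example}

\end{document}
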